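\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Degree of information in a population of diffusing agents:\\
location of the minimum and low-density limit law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A message spreads by contact among $N$ random walkers on an $L\times L$
torus and loses a factor $z<1$ at each transmission. Agliari, Burioni,
Cassi and Neri found numerically that the final information per agent
has a minimum as a function of $L$. We prove that the minimum exists,
that it lies at $L$ of order $\sqrt N$, and that its value is of order
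$1/N$. We also obtain the limit law of the total information, with its
exact normalization, along every sequence with $N\to\infty$ and
$\rho=N/L^2\to0$. The mean-field value $N^z$ is the correct
normalization if and only if $N\ll\log L\,\log\log L$. For much larger
populations it is replaced by
$[\frac12\log(1/\rho)\log\log(1/\rho)]^z/(1-z)$.
\end{abstract}

\maketitle

\section{Introduction}

A message that passes from person to person is altered on the way. The
efficiency of its spreading therefore depends on the number of
intermediaries as well as on the time taken. In a mobile population
both are determined by the random history of the encounters.

Agliari, Burioni, Cassi and Neri \cite{ABCN} modelled this situation
with $N$ random walkers on an $L\times L$ lattice and a decay factor
$z$ per transmission. Besides fitting a power law to the spreading
time, they observed that the final information per agent, $\I_{av}$,
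has a minimum at an intermediate size $\tilde L(N)$. Their evidence was
numerical, supported by a wave-front approximation at high density and
by a mean-field approximation, $\I_{av}=N^{z-1}$, at low density. They
later found the same non-monotonic behavior in other dimensions
\cite{ABCN2}.

Rigorous work has since concentrated on the spreading time. Kesten and
Sidoravicius \cite{KS} proved linear growth on the infinite lattice.
On finite grids the time is known up to polylogarithmic factors
\cite{PPPU,Lam}, and up to constants at fixed density \cite{GS}. For
the frog model, where unaware agents stand still, Fukushima and Kubota
\cite{FK} found the order of the speed at low density. They also
suggested branching Brownian motion with a space-time dependent rate as
the scaling limit. These results do not determine the numbers of
intermediaries. Degradation has been analyzed on static gossip networks
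\cite{MSU}, but for the model of Ref.~\cite{ABCN} we know of no proof
of the minimum, and no determination of $\tilde L(N)$ or of the range
of validity of the mean-field formula.

This paper settles these three points, for every $0<z<1$ and for the
original discrete-time dynamics. We show that $\tilde L$ is of order
$\sqrt N$. At low density we find a single limit law that covers the
mean-field regime, a spatial regime, and the crossover between them.

Some of the ideas are borrowed. Propagation through well-populated
boxes is a standard device \cite{PPPU,Lam,GS}. So is the division of an
epidemic into a branching stage and a deterministic stage
\cite{BR,Aldous}. The random factor in the limit law belongs to the
family of profile martingales of random trees \cite{CKMR,FHN}.

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:results}
states the results. Section~\ref{sec:proofs} contains the proofs, and
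Sec.~\ref{sec:concl} the conclusions.

\section{The model}\label{sec:model}

The $N$ agents perform independent discrete-time simple random walks on
the $L\times L$ torus, $L\ge3$, from independent uniform positions. The
density is $\rho=N/L^2$. Two agents are \emph{in contact} if their
lattice distance is at most 1. Initially only the Source is informed.
It has level 0, and its starting point is taken as the origin. After
each step, an unaware agent in contact with previously informed agents
picks one of them at random and becomes informed, with the level of
that agent plus one. Levels never change afterwards.

An agent $i$ of level $l$ carries the information, or \emph{weight},
$w_i=z^l$. We write $n(t)$ and $\I(t)$ for the number and the total
weight of the agents informed by time $t$. If $n_l$ is the final
population of level $l$, then
\[
\I=\sum_l n_lz^l,\qquad \I_{av}=\I/N .
\]
To \emph{restart} the process from a subset of the informed agents
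means to declare all other agents unaware, keeping the trajectories.
Every agent informed in the restarted process is also informed in the
original one.

We use the scales
\begin{equation}
T=\max\Big\{1,\frac{\log(1/\rho)}{2\pi\rho}\Big\},\qquad K=\rho T,
\qquad M=\min(N,K),\qquad R=L/\sqrt T .
\end{equation}
At low density $T$ will turn out to be the mean time between new
encounters, and $K$ is the number of agents in a square of side
$\sqrt T$. Note that $N=KR^2$, $K\ge1/5$ and $1+\log T\le CK$.
Throughout, $z\in(0,1)$ is fixed, and $c,C$ are positive constants
independent of $N$ and $L$.

\section{Results}\label{sec:results}

\subsection{Level populations}

Low levels are filled early and contain few agents, at any density.

\begin{proposition}\label{prop}
Let $\kappa\ge C\log(2+M)$ be an integer. With probability at least
$1-e^{-\kappa}$, at most $M\kappa^{14}$ agents have level $\le\kappa$
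and, provided $N\ge\kappa^3$, all of them are informed by time
$\kappa^9T$.
\end{proposition}

Summing over $\kappa$ gives, for all $N$ and $L$,
\begin{equation}\label{eq:L2}
(\E n_l^2)^{1/2}\le CM\,[\,l+\log(2+M)]^{14},\qquad
(\E\I^2)^{1/2}\le CM\log^{14}(2+M).
\end{equation}

\subsection{Degree of information}

\begin{theorem}\label{thm:high}
For each $\rho_0>0$ there is $C=C(z,\rho_0)$ such that
$z\rho\le\E\I\le C\rho$ whenever $\rho\ge\rho_0$.
\end{theorem}

The low-density law involves the Yule tree, which starts from one
individual and in which every individual gives birth at rate 1. Let
$Y_z(t)$ be the sum of $z^{\rm generation}$ over its individuals at
time $t$. For $0<z\le1$, $e^{-zt}Y_z(t)$ is a martingale whose variance
grows at rate $z^2e^{(z^2-2z)t}$. It thus has a limit $W_z$ of mean 1.
The first birth splits the tree into two independent copies, so
$p=\mathbb P(W_z=0)$ satisfies $p=p^2$. Hence $W_z>0$ almost surely.
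Put
\[
Z=W_z/W_1^{\,z}.
\]
This variable depends only on the sequence of tree shapes, which is
independent of the exponential variable $W_1$. Therefore
$\E Z=1/\Gamma(1+z)$.

Let $g_t$ be the heat kernel on the continuous torus of side $R$, that
is, the periodization of $(\pi t)^{-1}e^{-|x|^2/t}$.

\begin{theorem}\label{thm:low}
Let $N\to\infty$ and $\rho\to0$ in any manner. Then
\begin{equation}\label{eq:main}
\frac{\I}{\Phi}\to Z\ \text{ in distribution},\qquad
\Phi=K^z\int g_{\log M}(x)^{1-z}\,dx .
\end{equation}
\end{theorem}

The normalization $\Phi$ is of order $\min(N,K\log K)^z$. Its two
limiting forms are explicit.

\begin{corollary}\label{cor:regimes}
Let $N\to\infty$ and $\rho\to0$. Then $\I_{av}/N^{z-1}\to Z$ in
distribution if and only if $N=o(\log L\,\log\log L)$. If instead
$N/(\log L\,\log\log L)\to\infty$, then
\begin{equation}
\frac{(1-z)\,N\,\I_{av}}
{\big[\frac12\log(1/\rho)\,\log\log(1/\rho)\big]^z}\to Z
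\ \text{ in distribution}.
\end{equation}
\end{corollary}

\emph{Proof.} The condition $N=o(\log L\log\log L)$ is equivalent to
$N=o(K\log K)$, and so to $R^2=o(\log M)$. The kernel is then
asymptotically uniform, and $\Phi\sim K^zR^{2z}=N^z$. Along any
subsequence on which $R^2/\log M$ stays away from 0, the strict Jensen
inequality keeps $\Phi/N^z$ below a constant smaller than 1. In the
last case $M=K$ and $R^2/\log K\to\infty$, and the Gaussian integral
gives $\Phi\sim(\pi K\log K)^z/(1-z)$.\eop

The mean-field formula thus needs a lattice that is almost
exponentially large in $N$. By Eq.~(\ref{eq:L2}) it also fails for the
average $\E\I_{av}$ whenever $N\to\infty$ with
$\log L\le N^{z-\epsilon}$ and $\rho\le1$.

\begin{corollary}\label{cor:min}
For all large $N$, the function $L\mapsto\E\I_{av}$ attains its
minimum, the minimum lies in $[1/N,C/N]$, and every minimizer satisfies
\[
c\sqrt N\le\tilde L\le C\sqrt N .
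\]
Moreover, as $N\to\infty$, $N\,\E\I_{av}\to\infty$ if $L/\sqrt N$ tends
to 0 or to $\infty$.
\end{corollary}

\emph{Proof.} We always have $\I\ge1$. Theorem~\ref{thm:high} gives
$\E\I\le C$ at $L=\lceil\sqrt N\rceil$, and $\E\I\to\infty$ as
$\rho\to\infty$. Since $Z>0$ and $\Phi\to\infty$, Theorem~\ref{thm:low}
gives $\E\I\to\infty$ along every sequence with $N\to\infty$ and
$\rho\to0$. So for large $N$, only the finitely many $L$ with
$c\le\rho\le C$ can compete.\eop

This is consistent with the value $\tilde L\approx64$ reported in
Ref.~\cite{ABCN} for $N=1024$.

\section{Analytical derivations}\label{sec:proofs}

Let $p_k$ be the $k$-step kernel of the walk. We use the local central
limit theorem and the following standard facts \cite{LL}.
\begin{itemize}
\item On the torus, $p_k\le C/\min(k,L^2)$. Also
$p_k+p_{k+1}\ge c/\min(k,L^2)$ at distances $O(\sqrt k)$, for large $k$.
\item The maximal displacement in $k$ steps exceeds $y\sqrt k$ with
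probability at most $Ce^{-cy^2}$.
\item On $\mathbb Z^2$, $\sum_{k\le2n+1}p_k(y)=\pi^{-1}\log n+O(1)$ for
$|y|\le1$.
\end{itemize}

\subsection{Level populations: proof of Proposition \ref{prop}}

The idea is that an informed agent is soon surrounded by informed
agents, and so stops transmitting. We may assume $N\ge\kappa^3$, since
otherwise the claim is trivial.

Divide time into blocks of $b=2\lceil\kappa^3T\rceil$ steps. Put
$D=\min(L,\sqrt b)$ and divide the torus into boxes with sides between
$D/3$ and $D$, using a single box if $D=L$. Let
\[
\nu=\rho D^2,\qquad \theta=b/D^2,\qquad G=\log b+b/L^2 .
\]
Then $c\kappa^3\le\nu\le4M\kappa^3$ and
$\nu\theta/G\ge\frac12\min(\rho b/\log b,N)\ge\kappa^2$.

An agent is \emph{calm} in a block if it stays within $10D$ of its
position at the start of the block. This has probability at least
$1/2$. Fix a path starting in a box, and let $V$ count its contacts,
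during the second half of the block, with an independent walk from the
same box. The bounds on $p_k$ give
\begin{equation}\label{eq:V}
\E V\le C\theta,\qquad \E V^2\le C\theta G,\qquad
\E V\ge c\theta\ \text{ if the path is calm}.
\end{equation}
A calm path is therefore met with probability at least $c\theta/G$.

Call an event \emph{rare} if its probability is at most
$e^{-c\kappa^2}$. A union of $(M\kappa)^C$ rare events is rare. We work
during the first $\kappa^7$ blocks, in the ball of radius $\kappa^6D$
about the origin. At each time the agents other than the Source are
independent and uniform. Hence, outside a rare event:
\begin{itemize}
\item each box holds between $\nu/20$ and $2\nu$ agents at each block
end;
\item each agent visiting the ball moves at most $\kappa\sqrt k\,D$ in
any $k$ consecutive blocks, and is calm in at least one of any
$\kappa^2$ consecutive blocks.
\end{itemize}
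A box is \emph{rich} if it holds at least $c_1\nu$ informed agents,
where $c_1\le1/200$ is a small constant.

\emph{Rich boxes spread.} Let $Q$ be rich at the start of a block.
Given its path, a calm agent from $Q$ remains unaware with probability
at most $(1-c\theta/G)^{c_1\nu}\le e^{-c\kappa^2}$. By Chernoff's
bound, at least $c_2\nu$ calm agents from $Q$ end the block in $Q$, and
as many in each adjacent box, with $c_2$ independent of $c_1$. Take
$c_1\le c_2$. Outside a rare event, all calm agents from $Q$ are then
informed, and $Q$ and the adjacent boxes are rich at the end of the
block.

\emph{One informed agent creates a rich box.} Start a set $A$ from this
agent, and enlarge it until some box holds $c_1\nu$ of its members. In
each block the members of $A$ are taken in turn. Each one recruits, if
it can, one agent that it meets, that started the block in its own box
$Q$, and that is neither in $A$ nor already recruited.

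Fix a member $i$, and first reveal the paths of the nonmembers from
$Q$. With probability at least $3/4$, at least $\nu/100$ of them are
calm. Let $V_i$ count the contacts of $i$ with all these nonmembers in
the second half of the block. By Eq.~(\ref{eq:V}),
\[
\E V_i^2\le C(\nu\theta G+\nu^2\theta^2)\le C\nu^2\theta^2 .
\]
With probability at least $3/4$, the second moment given the revealed
paths obeys the same bound, with a larger $C$. When both events occur,
at least $\nu/200$ calm agents are still available to $i$, whatever the
earlier members did. Its number of contacts with them has conditional
mean at least $c\nu\theta$ and is at most $V_i$. By the Cauchy--Schwarz
inequality, $i$ recruits with probability at least $c$.

The number of recruits in a block is thus at most $|A|$ and has mean at
least $c|A|$. The mean of $1/|A|$ therefore contracts by a factor $1-c$
per block. But during $\kappa^2$ blocks $A$ stays within
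$C\kappa^3D$ of its starting point, so $|A|\le M\kappa^C$. Outside a
rare event, a rich box consequently appears within $\kappa^2$ blocks
and within distance $C\kappa^3D$.

\emph{Transmission stops.} Let $i$ be informed at some block end, within
$\kappa^5D$ of the origin. By the last two steps, all boxes within
$c\kappa^4D$ of that position are rich from $\kappa^4/2$ to $\kappa^4$
blocks later. Any agent that began within $3\kappa^3D$ of $i$ is calm
in one of these blocks, and is then informed. Any agent that meets $i$
in the following block did begin within $3\kappa^3D$ of $i$. So $i$
informs nobody in that block. A union bound makes this true for all
such agents $i$ and all block ends.

By induction on the level, each link in a line of at most $\kappa$
transmissions takes at most $\kappa^4+1$ blocks and covers a distance
at most $2\kappa^3D$, as long as it lies in the first $\kappa^7$
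blocks. The agents involved stay within $\kappa^5D$ of the origin.
Outside a rare event we obtain two conclusions:
\begin{itemize}
\item no agent of level $\le\kappa$ is informed during
$(\kappa^9T,(\kappa+1)^9T]$;
\item at most $C\nu\kappa^{10}\le M\kappa^{14}$ such agents are informed
by time $\kappa^9T$.
\end{itemize}
If $\kappa^3D\ge L$, the argument applied to the Source shows that
everybody is informed by time $\kappa^9T$.

Apply this with $\kappa'=\kappa,\kappa+1,\dots$, up to the first value
for which $\kappa'^3D\ge L$. The hypothesis $N\ge\kappa'^3$ persists,
because $N\ge K(\kappa'-1)^9$ for those $\kappa'>\kappa$. The failure
probabilities add up to less than $e^{-\kappa}$.\eop

\subsection{High-density regime: proof of Theorem \ref{thm:high}}

Agents on the site of the Source after the first step get level 1. So
$\E\I\ge1+z(N-1)/L^2\ge z\rho$. For $\rho$ in a compact subset of
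$(0,\infty)$, $M$ is bounded and the upper bound is Eq.~(\ref{eq:L2}).

Let $\rho$ be large, so that $T=1$ and $M=\rho$, and put
$\kappa=\lceil\log^2\rho\rceil$. Let $x_1$ be the position of the
Source at time 1. Consider the event that the conclusions of
Proposition~\ref{prop} hold and that, at each of the first $\kappa^9$
steps, every directed edge within $2\kappa^9$ of $x_1$ is crossed by an
agent. It fails with probability at most
$e^{-\kappa}+\kappa^Ce^{-\rho/5}$. By Eq.~(\ref{eq:L2}) and
Cauchy--Schwarz, the failure contributes $o(\rho)$ to $\E\I$. So do the
levels above $\kappa$.

On this event we recover the front described in Ref.~\cite{ABCN}. By
induction, at time $1\le t\le\kappa^9$ the informed agents are exactly
those within lattice distance $2t-1$ of $x_1$. An agent informed at
time $t\ge2$ is thus at distance at least $2t-3$. If its level is $l$,
the message has travelled at most $t-1+l$ from $x_1$, so $l\ge t-2$.
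The remaining contribution is at most
$1+\sum_{t\ge1}C\rho t^2z^{t-2}\le C\rho$.\eop

\subsection{Low-density regime: proof of Theorem \ref{thm:low}}

Now $K=\log(1/\rho)/2\pi$ and $M\to\infty$. We measure time in units of
$T$ and length in units of $\sqrt T$, and put
\[
\Lambda=\log M,\qquad S=\Lambda^{19}.
\]
Proposition~\ref{prop} with $\kappa=\lceil\Lambda^2\rceil$ and
Eq.~(\ref{eq:L2}) show that $\I-\I(S)\to0$ in probability. It suffices
to study $\I(S)$.

We write $x\lesssim y$ for $x\le\Lambda^Cy$, and $O_*(y)$ for a
quantity whose modulus is $\lesssim y$. The abbreviation w.h.p.\ means
with probability tending to 1. Let $P_t=e^{t\Delta/4}$, with kernel
$g_t$, and let $B_t$ be the associated Brownian motion. With $|x|$ the
torus distance to the origin,
\begin{equation}\label{eq:heat}
\frac{c\,e^{-|x|^2/t}}{\min(t,R^2)}\le g_t(x)\le\frac{C}{\min(t,R^2)} .
\end{equation}

\subsubsection{Contacts in a short window}

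Divide time into \emph{windows} of $m$ steps, of duration
$\delta=m/T\sim\exp(-\Lambda^{0.9})$. All times below are rounded to
window ends. Divide the torus into rectangular \emph{cells} $Q$ with
sides between $a=\delta^3\min(1,R)$ and $2a$, so that
$K|Q|\ge M\delta^6$. A bar over a measure denotes its cell-averaged
density. For a set $A$ of agents with positions $X_i$, let $u_A$ be the
cell-averaged density of $A$ divided by $K$.

Put $m_0=\lfloor M^{-50}/\rho\rfloor$. Both $m_0$ and the lattice width
of a cell exceed $e^{cK}$. The errors in the local limit theorem are
accordingly $O(e^{-cK})$ below, and we omit them.

Let $\cP$ be the set of agents that start within $3/\delta$ of the
origin. Two agents of $\cP$ are \emph{neighbors} in a window if they
begin it within distance $3\Lambda\sqrt\delta$. Let $C_{ij}$ be the
event that $i,j$ are neighbors and are in contact at some step in
$(m_0,m]$. Let $h_{ij}$ be its probability given the start of the
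window. A \emph{chain} is a sequence of distinct agents in which
consecutive ones have such contacts, at nondecreasing steps. A window
is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] At its start, $u_\cP\le1+\delta^2$ everywhere, and
$u_\cP\ge1-\delta^2$ on the cells within $2/\delta$ of the origin.
\item[(G2)] No agent of $\cP$ moves more than $\Lambda\sqrt\delta$, and
no other agent comes within $2/\delta$ of the origin.
\item[(G3)] No two agents of $\cP$ are in contact in the first $m_0$
steps.
\item[(G4)] No chain has $\lceil\Lambda\rceil$ links.
\end{itemize}

\begin{lemma}\label{lem:contact}
Condition on a starting configuration satisfying (G1), and let
$q=C(\Lambda/K+\delta/N)$. A given sequence of $r+1$ agents is a chain
with probability at most $q^r$. The number of neighbors of any agent,
multiplied by $q$, is $\lesssim\delta$. For $A\subset\cP$,
\begin{equation}\label{eq:rate}
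\sum_{j\in A}h_{ij}=\delta\,(\eta*u_A)(X_i)+O_*(\delta^2),\qquad
\eta=\frac1{2\delta}\int_0^{2\delta}g_s\,ds .
\end{equation}
\end{lemma}

\emph{Proof.} Give a contact the score 1 at distance 0 and the score
$1/4$ at distance 1. The difference of two walks makes two simple steps
per step. For an initial separation $y$, the mean score at step $n$ is
therefore $p_{2n}(y)+p_{2n+1}(y)$, for either parity of $y$ and of $L$.
Since $\min(m,L^2)/m_0\le M^{51}$ and $m/L^2=\delta K/N$,
\begin{equation}\label{eq:green}
\sum_{k=m_0}^{5m}\sup_yp_k(y)\le C(\Lambda+\delta K/N).
\end{equation}
Also $\pi^{-1}\log m_0=2K+O(\Lambda)$. Starting from a contact, the
mean total score over any number of steps between $m_0$ and $m$ is thus
$2K[1+O(\Lambda/M)]$.

Choose the contact times of a chain as early as possible. At each link
the next agent is independent of the earlier ones, so its mean score
with its predecessor in $(m_0,m+m_0]$ is bounded by
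Eq.~(\ref{eq:green}). A contact by step $m$ produces a mean score at
least $K$. Each link therefore has conditional probability at most $q$.
By (G1) an agent has at most $C\min(K\delta\Lambda^2,N)$ neighbors,
which gives the second claim.

Decompose the mean scores in $(m_0,m]$ and in $(m_0,m+m_0]$ at the
first contact. This bounds $h_{ij}$ from both sides:
\[
h_{ij}=\frac{1+O(\Lambda/M)}{2K}\int_{s_0}^{2\delta}g_s(X_i-X_j)\,ds
+O(M^{-40}),\qquad s_0=2m_0/T .
\]
For non-neighbors both sides are negligible. Now sum over $j$. For
$s\ge\delta^2$, replacing points by cell averages changes
$K^{-1}\sum_jg_s(X_i-X_j)$ by at most $Ca/\sqrt s\le C\delta^2$. For
$s<\delta^2$, this sum is at most $C(1+a^2/s)$ by (G1). Its integral is
$O_*(\delta^2)$, because
$a^2\log(1/s_0)\le C\delta^6(M/K)\log(KM^{50})\lesssim\delta^6$.\eop

W.h.p.\ all windows up to time $S$ are good. Indeed
$|\cP|\le M\delta^{-3}$ w.h.p., and only $\delta^{-C}=M^{o(1)}$ cells
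and windows are involved. Conditions (G1) and (G2) follow from Chernoff
and displacement bounds. For (G3), an agent has on average at most
$5\rho m_0\le5M^{-50}$ contacts in $m_0$ steps. Condition (G4) follows
from Lemma~\ref{lem:contact}. In a good window the message advances at
most $C\Lambda^2\sqrt\delta$, so it stays within $1/\delta$ of the
origin until time $S$. We write $\E'$ for the expectation restricted to
the event that all windows so far are good.

Let $A$ be the informed set at the start of a window, and let
$\mu=\sum_{i\in A}w_i\delta_{X_i}$, with total mass $|\mu|$. Primes
denote values at the end of the window. We allow $z=1$, which counts
agents. We approximate $\mu'$ by
\begin{equation}\label{eq:proxy}
\tilde\mu=\sum_{i\in A}w_i\delta_{X_i'}
+z\sum_{i\in A,\;j\notin A}w_i\mathbf 1_{C_{ij}}\delta_{X_j'} .
\end{equation}
In a good window, a discrepancy at $j$ requires either that $j$ has two
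contact partners, or that it is informed through two or more links. So
$\|\mu'-\tilde\mu\|\le2\sum_{i\in A}w_i\Xi_i$ in total variation. Here
$\Xi_i$ counts the chains of two or more links that start at $i$, and
those of two links that end at $i$. In Eq.~(\ref{eq:proxy}), terms
involving disjoint sets of agents are independent, and two contacts
sharing one agent have joint probability at most $2q^2$. Since
$w_i\le1$, Lemma~\ref{lem:contact} gives, conditionally on the start of
the window,
\begin{equation}\label{eq:onestep}
\E'\|\mu'-\tilde\mu\|\lesssim\delta^2|\mu|,\qquad
\mathrm{Var}\int\varphi\,d\tilde\mu\lesssim|\mu|
\quad\text{for }|\varphi|\le1 .
\end{equation}
Everything so far also holds for windows of duration
$\delta'\sim\exp(-\Lambda^{0.97})$.

\begin{lemma}\label{lem:moment}
Let $0<z\le1$ and $\epsilon>0$. For $0\le y\le t\le S$, the weights at
time $t$ satisfy
\[
\E'\sum_iw_i\mathbf 1\{|X_i|\ge y\}\le
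C_\epsilon\,e^{zt-(1-\epsilon)y^2/t}.
\]
After a restart with total weight $w$, $\E'|\mu|\le2we^{zs}$ at time
$s$ later.
\end{lemma}

\emph{Proof.} Lift the positions to the plane along the lines of
transmission, and let $|\xi|\le2$. In one window, motion multiplies the
mean of $\sum_iw_ie^{\xi\cdot X_i}$ by at most $e^{\delta|\xi|^2/4}$.
The agents newly informed through $i$ have mean weight at most
$[z\delta+O_*(\delta^2)]w_i$, and they end within
$C\Lambda^2\sqrt\delta$ of $X_i$. Over a time $t\le S$ the mean thus
grows by at most $2e^{(z+|\xi|^2/4)t}$. Take $\xi=0$ for the second
claim. For the first, use Markov's inequality with $|\xi|=2y/t$ in
finitely many directions.\eop

\subsubsection{Reaction--diffusion approximation}

Consider the system
\begin{equation}\label{eq:pde}
\partial_su=\tfrac14\Delta u+u(1-u),\qquad
\partial_sv=\tfrac14\Delta v+zv(1-u),
\end{equation}
with $0\le u\le1$. Let $F_r(y)=ye^r/(1-y+ye^r)$ be the logistic flow.
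It satisfies $1-F_r(y)\le e^{-r}/y$. We have
\begin{gather}
e^{s-\int_0^s\|u\|_\infty}P_su(0)\le u(s)\le e^sP_su(0),\label{eq:lin}\\
P_rF_r(u(s))\le u(s+r)\le F_r(P_ru(s)).\label{eq:jensen}
\end{gather}
The first line is the comparison principle. The second follows from the
Trotter formula and Jensen's inequality, as $F_r$ is increasing and
concave. If $K\int u(0)\le n$, then Eqs.~(\ref{eq:heat}) and
(\ref{eq:lin}) give $\|u(s)\|_\infty\le\min(1,Cne^s/M)$ for $s\ge1$.
Hence
\begin{equation}\label{eq:sup}
\exp\int_0^s\|u\|_\infty\le C(1+ne^s/M).
\end{equation}

\begin{lemma}\label{lem:hydro}
Restart from a set $A$ of $n$ informed agents, with weighted measure
$\mu$ of mass $w\ge\delta^{-20}$. Solve Eq.~(\ref{eq:pde}) with
$u(0)=\min(1,u_A)$ and $v(0)=\bar\mu/K$. If
$ne^s\le M\exp(\Lambda^{0.88})$, then up to time $S$, conditionally on
the past,
\[
\E'K\|u_{A(s)}-u(s)\|_1\le\delta^{1/3}ne^s,\qquad
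\E'\|\bar\mu(s)-Kv(s)\|_1\le\delta^{1/3}we^{zs}.
\]
\end{lemma}

\emph{Proof.} Let $d_k^1$ and $d_k^z$ be the two distances at time
$s_k=k\delta$, and put $\omega_k=we^{zs_k}$. The first distance is the
case $z=1$, with unit weights and $v=u$, apart from an initial error at
most $\delta^2n$.

Let $\Pi$ be the $m$-step transition operator. In window $j$, let
$\beta_j$ be the conditional mean of the second sum in
Eq.~(\ref{eq:proxy}), $\chi_j$ the fluctuation of $\tilde\mu$ about its
conditional mean, and $\zeta_j=\mu'-\tilde\mu$. Then
\[
\mu_k=\mu_0\Pi^k+\sum_{j<k}(\beta_j+\chi_j+\zeta_j)\Pi^{k-1-j}.
\]
We compare this with Duhamel's formula,
\[
v(s_k)=P_{s_k}v(0)+z\int_0^{s_k}P_{s_k-s}[v(1-u)](s)\,ds .
\]
There are four errors, which we bound in mean using
Lemma~\ref{lem:moment}.
\begin{enumerate}
\item By Eq.~(\ref{eq:onestep}), the $\zeta_j$ contribute
$\lesssim\delta\omega_k$.
\item Apply the variance bound in Eq.~(\ref{eq:onestep}) to each window
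and to each of the $O(\delta^{-8})$ cells within $5/\delta$ of the
origin. The mass outside is negligible. The $\chi_j$ thus contribute
$\lesssim\delta^{-9}\omega_k^{1/2}\le\delta\omega_k$.
\item By Eq.~(\ref{eq:rate}) and (G1), up to a mass
$O_*(\delta^2)|\mu_j|$, the measure $\beta_j$ is obtained from
$z\delta(1-\eta*u_{A(s_j)})\bar\mu_j$ by moving mass over distances
$\lesssim\sqrt\delta$. After $k-1-j$ further windows, such a move
changes the cell masses by a fraction $\lesssim(k-j)^{-1/2}$. The same
holds for a time shift of at most $\delta$. The total is
$\lesssim\sqrt\delta\,\omega_k$.
\item Duhamel's formula gives $\|\nabla u(s)\|_\infty\le C(1+s^{-1/2})$
and $K\|\nabla v(s)\|_1\le C(1+s^{-1/2})we^{zs}$, with the
corresponding $1/2$-H\"older bounds in time. So we may freeze $v(1-u)$
on each window, replace $u$ by $\eta*u$, and disregard averaging over
cells, at total cost $\lesssim\sqrt\delta\,\omega_k$. The whole first
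window costs $O(\delta w)$.
\end{enumerate}
The remaining difference of reaction terms is $z\delta$ times
\[
(\bar\mu_j-Kv)(1-\eta*u_{A(s_j)})+Kv\;\eta*(u-u_{A(s_j)}).
\]
Since $|1-\eta*u_{A(s_j)}|\le1$, we obtain
\[
\E'd_k^z\le O_*(\sqrt\delta)\,\omega_k+\delta\sum_{1\le j<k}
\big(z\,\E'd_j^z+\|v(s_j)\|_\infty\E'd_j^1\big).
\]
For $z=1$, Gronwall's inequality and the bound on $\|u\|_\infty$ behind
Eq.~(\ref{eq:sup}) give
\[
\E'd_k^1\lesssim\sqrt\delta\,ne^{s_k}(1+ne^{s_k}/M)
\le\delta^{0.45}ne^{s_k}.
\]
For $z<1$, use $\|v(s_j)\|_\infty\le C\omega_j(1+1/s_j)/M$. The terms
containing $d_j^1$ then add up to
$\lesssim\delta^{0.45}\exp(\Lambda^{0.88})\,\omega_k$. A second use of
Gronwall's inequality concludes the proof.\eop

By Markov's inequality, the probability that all windows are good and
a relative error exceeds $\delta^{1/4}$ is $O(\delta^{1/12})$. We may
therefore use Lemma~\ref{lem:hydro} simultaneously $\Lambda^C$ times.

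\subsubsection{The branching stage}

Let $t_0=\Lambda^{0.95}$. Use the shorter windows $\delta'$, as long as
there are $n\le e^{2t_0}$ informed agents. Since $nq\ll\delta'^2$,
Eq.~(\ref{eq:rate}) gives $\sum_{j\notin A}h_{ij}=\delta'+O_*(\delta'^2)$
for each $i\in A$.

Consider the event that exactly one $C_{ij}$ with $i\in A$, $j\notin A$
occurs, that it involves a prescribed $i$, and that $j$ has no other
partner. By Lemma~\ref{lem:contact} and inclusion--exclusion, its
probability is $\delta'+O_*(n\delta'^2)$. The probability that some
$C_{ij}$ occurs in any other way is $\lesssim n^2\delta'^2$. The Yule
tree has the same transition probabilities over a time $\delta'$, up to
errors of these orders.

As $e^{4t_0}\delta'\Lambda^C\to0$, and the Yule tree w.h.p.\ has fewer
than $e^{2t_0}$ individuals at $t_0$, the two genealogies can be
coupled to agree until $t_0$ w.h.p. Hence
\begin{equation}\label{eq:yule}
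(\hat W_1,\hat W_z):=\big(e^{-t_0}n(t_0),\,e^{-zt_0}\I(t_0)\big)
\to(W_1,W_z)\ \text{ in distribution}.
\end{equation}

Let $E_\lambda$ be the event that $\hat W_1,\hat W_z\in
[1/\lambda,\lambda]$ and that, at time $t_0$, all but a fraction
$1/\Lambda$ of the informed agents and of the weight lie within
$\Lambda^{0.49}$ of the origin. By Eq.~(\ref{eq:yule}) and
Lemma~\ref{lem:moment}, its probability is eventually as close to 1 as
we wish if $\lambda$ is large. From now on we work on $E_\lambda$, and
constants may depend on $\lambda$.

\subsubsection{Saturation around the Source}

Put
\[
\cN=K\min(\Lambda,R^2),\qquad t_*=\log\cN,\qquad
\alpha(x)=\hat W_1\,\cN g_\Lambda(x)/K .
\]
Then $M\le\cN\le M\Lambda$, $t_*\sim\Lambda$ and
$c\cN^z\le\Phi\le C\cN^z$. Also
$ce^{-|x|^2/\Lambda}\le\alpha\le C$ and
$|\nabla\alpha|\le C/\sqrt\Lambda$.

Start Eq.~(\ref{eq:pde}) at $t_0$ from all informed agents, and index
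its solution by absolute time. Lemma~\ref{lem:hydro} applies because
$e^{zt_0}\gg\delta^{-20}$. The initial data are concentrated at
distances $o(\sqrt\Lambda)$. So at $t=t_*+\sigma$, uniformly in $x$ and
in bounded $\sigma$,
\[
e^{t-t_0}P_{t-t_0}u(t_0)=e^\sigma\alpha+o(1).
\]
For $t\le t_0+\Lambda/2$ we have
$\|u\|_\infty\le Ce^t/(M\delta^6)\le M^{-1/3}$. For later times
Eq.~(\ref{eq:heat}) gives $\|u\|_\infty\le Ce^{t-t_*}$. Thus, for fixed
$\sigma'\ge0$,
\begin{equation}\label{eq:early}
\int_{t_0}^{t_*-\sigma'}\|u\|_\infty\,dt\le Ce^{-\sigma'}+o(1).
\end{equation}
By Eq.~(\ref{eq:lin}),
$u(t_*-\sigma')=[1+O(e^{-\sigma'})]e^{-\sigma'}\alpha+o(1)$. Apply
Eq.~(\ref{eq:jensen}) from this time. Over a bounded time, diffusion
changes a function of $\alpha$ with bounded derivative by $o(1)$.
Letting $\sigma'\to\infty$ after $M\to\infty$ gives
\begin{equation}\label{eq:logistic}
u(t_*+\sigma,x)=\frac{\alpha(x)e^\sigma}{1+\alpha(x)e^\sigma}+o(1),
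\end{equation}
uniformly in $x$ and in bounded $\sigma$.

Let $B$ start at time $t_0$ with law proportional to $v(t_0)$. The
Feynman--Kac formula reads
\[
K\int v(t_*+\sigma)=\hat W_z\cN^ze^{z\sigma}\,
\E\exp\Big(-z\int_{t_0}^{t_*+\sigma}u(t,B_t)\,dt\Big).
\]
By Eqs.~(\ref{eq:early}) and (\ref{eq:logistic}), the time integral is
$\log(1+\alpha(B_{t_*})e^\sigma)+o(1)$ in probability. The law of
$B_{t_*}$ is within $o(1)$ of $g_\Lambda$ in total variation.
Lemma~\ref{lem:hydro} now gives, for fixed $\sigma$ and in probability,
\[
\I(t_*+\sigma)=\hat W_z\cN^z
\Big[\int g_\Lambda\,(e^{-\sigma}+\alpha)^{-z}\,dx+o(1)\Big].
\]
Fix $\gamma\in(z,1)$. We have
$0\le\alpha^{-z}-(e^{-\sigma}+\alpha)^{-z}\le
e^{-(\gamma-z)\sigma}\alpha^{-\gamma}$ and
$\int g_\Lambda\alpha^{-\gamma}\le C$. Inserting the definition of
$\alpha$,
\begin{equation}\label{eq:bulk}
\I(t_*+\sigma)/\Phi=\hat W_z\hat W_1^{-z}+O(e^{-c\sigma})+o(1).
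\end{equation}

\subsubsection{The late stage}

Most agents may still be unaware at time $t_*+\sigma$. It remains to
show that together they receive little information.

\begin{lemma}\label{lem:sat}
Fix a small $\epsilon>0$. W.h.p.\ on $E_\lambda$, at all window ends
$t\in[t_*+3,S]$ and for $|x|\le t+1$, the set $U$ of unaware agents of
$\cP$ satisfies
\[
u_U(x)\le\psi(x,t):=C\exp\Big[-(1-\epsilon)(t-t_*)
+(1+\epsilon)\frac{|x|^2}t\Big]+\exp(-\Lambda^{0.7}).
\]
\end{lemma}

\emph{Proof.} Take $x$ and $t$ on grids of mesh at most 1, which gives
$\Lambda^C$ pairs. Bounded changes of $x$ and $t$ alter the exponent in
$\psi$ by $O(1)$. By (G1) we may assume that this exponent is negative.
For each pair we find a restart covered by Lemma~\ref{lem:hydro} whose
solution satisfies
\begin{equation}\label{eq:goal}
P_s(1-u(t))\le\psi(x,t)/10\quad\text{within distance 2 of $x$, for }
1\le s\le2,
\end{equation}
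with a suitable $C$ in $\psi$.

This suffices, for the following reason. Given the past, the agents
unaware at time $t$ move independently. By (G1), Eq.~(\ref{eq:heat})
and Lemma~\ref{lem:hydro}, their mean density at time $t+s$, divided by
$K$, is at most $P_s(1-u(t))+\delta^{1/5}$. Chernoff's bound shows that
their number in a cell exceeds twice its mean plus $\delta^2K|Q|$ with
probability at most $\exp(-cM\delta^8)$. This permits a union bound
over all cells and windows.

Write $r=t-t_*$. There are two cases.

\emph{Case $r\le\Lambda^{0.85}$.} Use the solution started at $t_0$. By
Eqs.~(\ref{eq:heat}), (\ref{eq:lin}) and (\ref{eq:early}),
\[
u(t_*,y)\ge c\exp\big[-(|y|+2\Lambda^{0.49})^2/(t_*-t_0)\big].
\]
Equation~(\ref{eq:jensen}) gives
\[
P_s(1-u(t))\le e^{-r}P_{r+s}\big(1/u(t_*)\big).
\]
Since $r=o(\Lambda)$ and $t\sim t_*-t_0\sim\Lambda$, the Gaussian
integral is at most $C\exp[(1+\epsilon)|x|^2/t]$ near $x$. This is
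Eq.~(\ref{eq:goal}).

\emph{Case $r>\Lambda^{0.85}$.} Put $H=\Lambda^{0.8}$. At time $t_0$,
some unit disc within $\sqrt\Lambda$ of the origin contains at least
$e^{t_0}/\Lambda$ informed agents. Move it at constant speed $\vartheta$
so that its center reaches $x$ at time $t_1=t-5H/4$. The exponent in
$\psi$ is negative and $t_1-t_0\sim t$, so
\[
\vartheta^2(t_1-t_0)\le(1-\epsilon)r+O(1),\qquad\vartheta\le2 .
\]
Cut $[t_0,t_1]$ into equal stages of length $H'\in[H/2,H]$. At each
stage, restart from the informed agents in the disc, keeping at most
$Me^{-H}$ of them. Suppose that $n\ge\delta^{-20}$ are kept. By
Lemma~\ref{lem:hydro} with $z=1$ and Eqs.~(\ref{eq:lin}) and
(\ref{eq:sup}), the number in the disc at the end of the stage is at
least
\[
ne^{H'}\Big[\frac cH e^{-(\vartheta H'+3)^2/H'}-\delta^{1/4}\Big]
\ge n\exp\big[(1-\vartheta^2)H'-C\log H\big].
\]
The last exponent is the same for all stages. Its sum over the stages
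is at least
\[
t_*-t_0+\epsilon r-O\big(H+tH^{-1}\log H\big)\ge t_*-t_0+\log\Lambda .
\]
It is therefore positive, and the number kept never decreases. At time
$t_1$ this number has reached $\lfloor Me^{-H}\rfloor$.

Restart once more from these agents. By Eqs.~(\ref{eq:heat}),
(\ref{eq:lin}) and (\ref{eq:sup}),
\[
u(t_1+H,y)\ge(c/H)\exp[-(|y-x|+2)^2/H].
\]
Use Eq.~(\ref{eq:jensen}) over the remaining time $H/4$, as in the
first case. The Gaussian integral is bounded, since $H/4+s<H/3$. We get
$P_s(1-u(t))\le CHe^{-H/4}$ near $x$, which implies
Eq.~(\ref{eq:goal}).\eop

Choose $\epsilon$ so small that $\gamma(1-\epsilon)>z$ and
$\gamma(1+\epsilon)<1-\epsilon$. Fix $\sigma\ge3$. Let $J$ be the mean
weight gained during $(t_*+\sigma,S]$ on $E_\lambda$, where we stop
counting at the first window that is not good or at whose start the
bound of Lemma~\ref{lem:sat} fails. W.h.p.\ on $E_\lambda$ there is no
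such window.

By Eqs.~(\ref{eq:rate}) and (\ref{eq:onestep}), the conditional mean
gain in a window starting at time $t$ is at most
$C\delta\sum_iw_i\min(1,\psi(X_i,t))$. Moreover,
\[
\min(1,\psi)\le C\exp\Big[-\gamma(1-\epsilon)(t-t_*)
+\gamma(1+\epsilon)\frac{\min(|x|,t)^2}t\Big]+\exp(-\Lambda^{0.7}).
\]
For the first term, integrate the tail bound of Lemma~\ref{lem:moment}.
The second term multiplies the current total weight, whose mean in the
stopped process is at most $2e^{z(t_*+\sigma)}+J$. Hence
\[
J\le C\int_{t_*+\sigma}^\infty e^{zt-\gamma(1-\epsilon)(t-t_*)}\,dt
+CS\exp(-\Lambda^{0.7})\big(2e^{z(t_*+\sigma)}+J\big).
\]
It follows that $J\le[Ce^{-c\sigma}+o(1)]\,\Phi$.

Combine this with Eq.~(\ref{eq:bulk}) and Markov's inequality. Let
$M\to\infty$, then $\sigma\to\infty$, then $\lambda\to\infty$. We find
that $\I/\Phi-\hat W_z\hat W_1^{-z}\to0$ in probability. By
Eq.~(\ref{eq:yule}), Theorem~\ref{thm:low} follows.\eop

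\section{Conclusions and perspectives}\label{sec:concl}

The minimum of the final degree of information has been proved to exist
for large $N$ and to lie at a density of order one. There the whole
population holds, on average, a bounded amount of information. At
higher density the mean total grows in proportion to $\rho$, because
many agents hear the message almost first hand.

At lower density the total grows for a different reason. Encounters are
rare, so the tree of transmissions develops like a Yule tree until
about $\min(N,K\log K)$ agents around the Source are informed. Agents
informed much later contribute a negligible share. This accounts both
for the law (\ref{eq:main}) and for the failure of the mean-field
formula in large populations.

Several questions remain. Theorem~\ref{thm:low} is a limit in
distribution, and we have not proved convergence of the means. Its
corrections may decay very slowly, so it need not describe small
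simulated systems accurately. We have not shown that the minimizer is
unique or that $\tilde L/\sqrt N$ converges. For fixed $L$,
Theorem~\ref{thm:high} gives $\E\I_{av}$ of order $L^{-2}$ throughout
$\rho\ge\rho_0$, so a proof of the minimum in $N$ seen in
Ref.~\cite{ABCN} would need sharper constants. Extending the limit law
to the higher-dimensional lattices of Ref.~\cite{ABCN2} is a natural
next step.

\end{document}
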